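\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\pv}{p.v.}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\allowdisplaybreaks[1]
\title{A sharp uniqueness theorem for two-dimensional\\ asymmetric incompressible jet flows}
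\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cheng and Gu recently proved that a plane asymmetric jet is determined by its nozzle and its flux, provided that the walls are piecewise $C^{1,\beta}$ graphs which end on a common vertical line and have distinct horizontal asymptotes. We prove that there is exactly one jet as soon as the walls are continuous curves along which the abscissa does not decrease. No smoothness, upstream asymptotics or alignment of the endpoints is required. Uniqueness holds among all jets, with no assumption on the shape, the detachment or the asymptotic behavior of the free boundaries. The remaining hypothesis says that the inclination of the walls is at most $\pi/2$, and this angle is optimal. For every $\varepsilon>0$ we construct polygonal nozzles of inclination less than $\pi/2+\varepsilon$ which have arbitrarily many jets with the same flux. For these nozzles even the free-boundary speed is not unique.
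\end{abstract}

\section{Introduction}

\subsection{Background and the uniqueness problem}

An ideal fluid that leaves a plane nozzle forms a jet bounded by two free streamlines. Along them the speed equals a constant $\lambda$, which is unknown, as is the final direction $\theta$ of the jet. The classical theory of this problem is described in \cite{BZ,Gilbarg60}. Existence was approached by the continuity method of Weinstein \cite{Weinstein30}, by the topological method of Leray \cite{Leray}, and by polygonal approximation in the work of Finn \cite{Finn} and Monakhov \cite{Monakhov}. Dias, Elcrat and Trefethen \cite{DET} computed jets from general polygonal nozzles. Alt, Caffarelli and Friedman \cite{ACF} constructed asymmetric jets by a variational method and left their uniqueness open.

The classical uniqueness theorems of Weinstein \cite{Weinstein24}, Friedrichs \cite{Friedrichs}, Gilbarg \cite{Gilbarg52}, Serrin \cite{Serrin} and Finn \cite{Finn} rest on symmetry, convexity or star-shapedness. For the asymmetric problem, Cheng, Du and Wang \cite{CDW} showed by sliding that two vertically monotone solutions with the same $\lambda$ coincide. Cheng and Gu \cite{CG} then proved that $\lambda$ is unique too. Their theorem is the closest earlier result, and it has two groups of hypotheses.
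\begin{enumerate}[label=(\alph*)]
\item The walls are piecewise $C^{1,\beta}$ graphs over the same half-line $(-\infty,0]$. They are $C^{1,\beta}$ near their endpoints and have distinct finite limits at $-\infty$.
\item The competing jets have free boundaries that are graphs, detach smoothly and are asymptotic to parallel lines. Their velocity is continuous at the endpoints of the walls.
\end{enumerate}

One would like to know whether the jet is unique for every nozzle. We show that it is not, and we find the exact inclination of the walls at which uniqueness is lost. Up to that inclination, all the other hypotheses in (a) and (b) can be dropped.

\subsection{Mathematical formulation and the main results}

\paragraph{The nozzle.}
We identify $(x,y)$ with $x+iy$. Let $\gamma_1,\gamma_2:\R\to\CC$ be continuous and injective, with disjoint images $L_1,L_2$ and with $|\gamma_j(s)|\to\infty$ as $|s|\to\infty$. The domain $\Omega$ between these curves is a \emph{channel} if it lies on the right side of $L_1$ and on the left side of $L_2$. We call $L_1,L_2$ its \emph{banks}. The channel is \emph{monotone} if $\re\gamma_1$ and $\re\gamma_2$ are nondecreasing and unbounded above.

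\begin{definition}\label{def-nozzle}
A \emph{nozzle} is the upstream part of a channel, that is, a pair of \emph{walls} $N_j=\gamma_j((-\infty,0])$, $j=1,2$. Its \emph{lips} are $A_j=\gamma_j(0)$, and we put $a_j=\re A_j$. The nozzle is \emph{monotone} if it is the upstream part of some monotone channel.
\end{definition}

The graphs of any continuous functions $g_j:(-\infty,a_j]\to\R$, with $g_2<g_1$ where both are defined, form a monotone nozzle. Vertical segments and vertical half-lines are also allowed, as for the flow through a slit in a plane wall. We call a nozzle \emph{vertical} if it is the upstream part of a straight vertical strip.

\paragraph{The stream function.}
The stream function $u$ of a channel is the bounded solution $u\in C(\overline\Omega)$ of
\[
\Delta u=0\quad\text{in }\Omega,\qquad u=1\quad\text{on }L_1,\qquad u=-1\quad\text{on }L_2 .
\]
The velocity is $(u_y,-u_x)$, so the flux is normalized to be $2$, as in \cite{CG}.

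\begin{definition}\label{def-jet}
A \emph{jet} of the nozzle $(N_1,N_2)$ is a channel with upstream part $(N_1,N_2)$ such that, for some constant $\lambda>0$, $|\nabla u|$ tends to $\lambda$ at every point of the \emph{free boundaries} $\Gamma_j=L_j\setminus N_j$, $j=1,2$.
\end{definition}

\paragraph{Main results.}

\begin{theorem}\label{thm-main}
Every monotone nozzle has exactly one jet.

If the nozzle is not vertical, then $u_y>0$ in $\Omega$, each $\Gamma_j$ is the graph of a real-analytic function $f_j$ on $(a_j,\infty)$, and there are $\theta\in(-\pi/2,\pi/2)$ and $c_1,c_2\in\R$ with $\lambda(c_1-c_2)\cos\theta=2$ such that
\[
f_j(x)-x\tan\theta\to c_j,\qquad f_j'(x)\to\tan\theta\qquad\text{as }x\to+\infty .
\]
\end{theorem}

The tangent to a piecewise smooth monotone wall, oriented towards the lip, makes an angle of at most $\pi/2$ with the positive $x$-axis. No larger angle can be allowed.

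\begin{theorem}\label{thm-sharp}
For every $\varepsilon>0$ and every integer $n\ge1$ there is a nozzle with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Its walls are polygonal lines with finitely many sides. They are horizontal outside a bounded set and end at $A_1=(0,1)$ and $A_2=(0,-1)$.
\item Every side makes an angle less than $\pi/2+\varepsilon$ with the positive $x$-axis.
\item The nozzle has at least $2^n$ jets, and their speeds $\lambda$ are not all equal.
\end{enumerate}
\end{theorem}

\begin{remark}
The nozzles of \cite{CG} are monotone, and the solutions considered there are jets in our sense. Theorem~\ref{thm-main} therefore contains the main theorem of \cite{CG}, and it strengthens that theorem even for the same nozzles, since (b) is not assumed. Existence for regular walls is the subject of the works cited above. We prove existence so that the theorem covers the whole monotone class.
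\end{remark}

\begin{remark}
The jets in Theorem~\ref{thm-sharp} do not overlap themselves. The theorem shows that the angle $\pi/2$ is optimal. It does not assert that every non-monotone nozzle has several jets.
\end{remark}

\subsection{Strategy of the proof}

In Section~\ref{sec-structure} we show that every jet of a monotone nozzle flows in the direction of increasing $x$. The streamlines are then graphs $y=h(x,\psi)$, and we follow \cite{CG} in comparing two jets through the difference $w=h-\wt h$ of their height functions.

Suppose that $\lambda\ge\wt\lambda$ and $w\not\equiv0$. In Section~\ref{sec-unique} we prove two facts. First, $w$ takes positive values arbitrarily near $A_1$ and negative values arbitrarily near $A_2$. In \cite{CG} the information at the lips comes from derivatives which need not exist here, and we use the Julia--Wolff--Carath\'eodory theorem instead. Second, every component of $\{w>0\}$ reaches the lower free boundary, and every component of $\{w<0\}$ reaches the upper one. We prove this with bounded harmonic functions in the physical plane, so nothing need be known about $w$ upstream. The two facts force a positive and a negative component to cross. The use of sign components, the crossing argument and the treatment of the downstream end are adapted from \cite[Section~4]{CG}.

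Section~\ref{sec-exist} proves existence by Weinstein's continuity method and polygonal approximation.

Section~\ref{sec-sharp} proves Theorem~\ref{thm-sharp}. Bernoulli problems with prescribed $\lambda$ are known to have several solutions in some geometries; see \cite{FR}. Here $\lambda$ is unknown and both free boundaries must start at given points. We put deep pockets in the lower wall, with sides that overhang by the angle $\pi\delta/2$. Let $d$ be the distance between the conformal preimages of the two bottom corners of a pocket. The bottom has length about $2\pi d^{-\delta}$ for small $d$ and about $d$ for large $d$. When $\delta>0$, the same length therefore occurs for two values of $d$.

The classical results that we use are listed in the appendix as (A1)--(A6).

\section{The conformal map and the height function}\label{sec-structure}

In this section we derive the properties of a jet from Definition~\ref{def-jet}. The jet problem is invariant under rotations, and a rotation through a right angle turns a vertical nozzle into a monotone nozzle with horizontal walls. \emph{In Sections~\ref{sec-structure}--\ref{sec-exist} we may and do assume that all nozzles are monotone and not vertical.}

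Let $S=\{\zeta=\phi+i\psi:|\psi|<1\}$. By the theorems of Riemann and Carath\'eodory, every channel has a \emph{conformal map}: a homeomorphism $z:\overline S\to\overline\Omega$, holomorphic in $S$, which takes the oriented lines $\R+i$ and $\R-i$ onto $L_1$ and $L_2$. It is unique up to real translations of $\zeta$, and
\[
u(z(\zeta))=\psi,\qquad (u_y+iu_x)(z(\zeta))=1/z'(\zeta).
\]
Conversely, every proper continuous injection $\overline S\to\CC$ that is holomorphic in $S$ is the conformal map of a channel.

Let $\zeta_1=\phi_1+i$ and $\zeta_2=\phi_2-i$ be the preimages of the lips, and put
\[
F_j=\zeta_j+(0,\infty),\qquad S'=S\cup F_1\cup F_2,\qquad
W=\bigl(\zeta_1+(-\infty,0)\bigr)\cup\{-\infty\}\cup\bigl(\zeta_2+(-\infty,0)\bigr).
\]
In the variable $E=ie^{\pi\zeta/2}$, the set $\overline S\cup\{-\infty\}$ is the closed upper half-plane and $W$ is an open interval containing $0$.

A bank $L$ of a monotone channel has the following elementary property.
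\begin{enumerate}[label=(V)]
\item If a vertical line meets $L$, it does so in a connected set. The points of the line above this set lie on the left side of $L$, and those below it lie on the right side.
\end{enumerate}
Thus no point of $\Omega$ lies vertically above a point of $L_1$ or vertically below a point of $L_2$, and the vertical sections of $\Omega$ are intervals. The next lemma uses the argument of \cite[Lemma~2.1]{CG}.

\begin{lemma}\label{lem-monotone}
The conformal map of a monotone channel satisfies $\re z'>0$ in $S$.
\end{lemma}

\begin{proof}
For $t>0$, the function $u(Q+it)-u(Q)$ is bounded and harmonic in $\Omega\cap(\Omega-it)$. By (V), every boundary point $Q$ of this set satisfies $Q\in L_2$ or $Q+it\in L_1$. Hence the function is nonnegative on the boundary, and by (A1) everywhere. It follows that $u_y\ge0$. For large $x$ the vertical sections join $L_2$ to $L_1$, so $u_y\not\equiv0$ and therefore $u_y>0$.
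\end{proof}

\begin{lemma}\label{lem-transition}
Let $z,\wt z$ be the conformal maps of two channels with the same nozzle. Then $G=\wt z^{-1}\circ z$ is defined in a neighborhood of $W$ in $\overline S\cup\{-\infty\}$. As a function of $E$, the derivative $G'$ extends holomorphically across $W$ and is positive on $W$. Moreover, $G(\zeta)=\zeta+c+o(1)$ as $\phi\to-\infty$, for some $c\in\R$.
\end{lemma}

\begin{proof}
In the variable $E$, both maps are orientation-preserving continuous injections of the closed half-plane into the sphere. They take $W$ and $\wt W$ onto the interior of the Jordan arc $N=N_1\cup\{\infty\}\cup N_2$, traversed in the same direction. Straightening $N$ by the Schoenflies theorem, we see that they take small half-discs centered on $W$ and $\wt W$ onto one-sided neighborhoods of points of $N$, on the same side of $N$. Hence $G$ is defined near $W$.

In the variable $E$, the map $G$ becomes a conformal map $k$ that is real on $W$ and fixes $0$. By reflection, $k$ is holomorphic across $W$, with $k'>0$ there. The assertions follow from $G'=Ek'(E)/k(E)$ and $G-\zeta=\frac2\pi\log(k(E)/E)$.
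\end{proof}

We next introduce a variant of the Levi-Civita variable, which separates the walls from the free boundaries:
\begin{equation}\label{chi}
\chi(\zeta)=\frac12\log\frac{1-e^{\pi(\zeta-\zeta_1)/2}}{1-e^{\pi(\zeta-\zeta_2)/2}},\qquad b=\frac\pi4(\phi_2-\phi_1).
\end{equation}
The quotient is a M\"obius function of $E$. So $\chi$ maps $S$ conformally onto the lower half of the strip $\Pi=\{0<\im\chi<\pi\}$. It takes $W$ onto $\R$ and $F_1\cup F_2$ into the \emph{midline} $\im\chi=\pi/2$. Thus $\frac2\pi\im\chi$ is the harmonic measure of $F_1\cup F_2$. The points $\zeta_1,-\infty,\zeta_2,+\infty$ go to $-\infty,0,+\infty,b+i\pi/2$, and the limits at $\phi=\pm\infty$ are approached exponentially fast. A computation gives
\begin{equation}\label{J}
\frac{d\zeta}{d\chi}=\frac4\pi J(\chi),\qquad J(\chi)=\frac{\coth\chi+\tanh(b-\chi)}2 .
\end{equation}
The function $-\sigma e^{2\chi(\zeta_2+\sigma)}$ is holomorphic near $\sigma=0$ and positive for real $\sigma$. Hence
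\begin{equation}\label{chi-lip}
2\im\chi(\zeta_2+\sigma)=\pi-\arg\sigma+O(\im\sigma)\qquad\text{as }\sigma\to0,\ \im\sigma>0 .
\end{equation}

\begin{proposition}\label{prop-p}
For every jet there is a holomorphic function $p$ on $\Pi$ such that $\lambda z'=p\circ\chi$ and
\begin{equation}\label{p}
\re p>0\quad\text{in }\Pi,\qquad |p|=1\quad\text{on the midline}.
\end{equation}
\end{proposition}

\begin{proof}
The variable $t=\tanh(\chi/2-i\pi/4)$ identifies $\Pi$ with the unit disc $\DD$, and $S$ with the lower half-disc $\DD^-$. We regard $\omega=\log(\lambda z')$ as a function of $t\in\DD^-$.

\textbf{Step 1}. We extend $\omega$ to $\DD$.

By (A2), $\omega$ is Lipschitz for the hyperbolic metric of $S$, and hence for that of $\DD^-$. Therefore $|\omega(t)|\le C\log(2/\dist(t,\partial\DD^-))$, and $\omega\in L^4(\DD^-)$. The free-boundary condition says that $\re\omega\to0$ at all points of $(-1,1)$ except the one that corresponds to $\phi=+\infty$. So $\omega$ extends by $\omega(\bar t)=-\overline{\omega(t)}$ to $\DD$ minus this point. The singularity is removable because $\omega\in L^2(\DD)$.

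\textbf{Step 2}. We bound $\im\omega$.

Let $z_0$ be the conformal map of a monotone channel with the given nozzle. By Lemma~\ref{lem-transition}, $z'=(z_0'\circ G)G'$ near $W$, where $G'>0$ on $W$. By Lemma~\ref{lem-monotone}, $|\arg z_0'|<\pi/2$. Since $W$ is connected, the branch of $\omega$ can be chosen so that $\limsup|\im\omega|\le\pi/2$ at every point of $\partial\DD\setminus\{\pm1\}$.

Extend $v=(|\im\omega|-\pi/2)^+$ by zero outside $\DD$. Then $v$ is subharmonic in $\CC\setminus\{\pm1\}$ and belongs to $L^4$. The mean value inequality gives $v=O(|1\mp t|^{-1/2})$ near $\pm1$. The maximum principle now yields
\[
v\le\epsilon\re\bigl((1-t)^{-3/4}+(1+t)^{-3/4}\bigr)\quad\text{in }\DD\quad\text{for every }\epsilon>0 .
\]
Hence $v=0$, and $p=e^\omega$ has $\re p\ge0$. If $\re p$ vanished somewhere, then $p\equiv\pm i$ and the nozzle would be vertical.
\end{proof}

The Schwarz--Pick lemma and \eqref{p} give $|p'/p|\le1/\sin(\im\chi)$. Integrating from the midline, we obtain
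\begin{equation}\label{speed}
\tan\frac{\im\chi}2\le\lambda|z'|\le\cot\frac{\im\chi}2\qquad\text{in }S'.
\end{equation}
Write $p(b+i\pi/2)=e^{i\theta}$ with $|\theta|<\pi/2$. Then, uniformly in $\psi$,
\begin{equation}\label{far}
z'=\lambda^{-1}e^{i\theta}+o(1),\qquad z=\lambda^{-1}e^{i\theta}\zeta+\mathrm{const}+o(1)\qquad\text{as }\phi\to+\infty .
\end{equation}
Also, $z$ is holomorphic across $F_1\cup F_2$, and $\re z'>0$ on $S'$. Thus every jet is a monotone channel, and the second paragraph of Theorem~\ref{thm-main} is proved.

\begin{lemma}\label{lem-height}
For a jet, the map $X(\zeta)=(\re z(\zeta),\psi)$ is a real-analytic diffeomorphism of $S'$ onto a set $\Sigma'=\Sigma\cup\cT_1\cup\cT_2$, where
\[
\Sigma=X(S),\qquad \cT_1=(a_1,\infty)\times\{1\},\qquad \cT_2=(a_2,\infty)\times\{-1\}.
\]
This set is the same for all jets of the nozzle.
\end{lemma}

\begin{proof}
Since $\partial_\phi\re z>0$ on $S'$, the map $X$ is an injective local diffeomorphism. It takes $F_j$ onto $\cT_j$. For $|\psi|<1$ it takes $\R+i\psi$ onto $(x_*(\psi),\infty)\times\{\psi\}$, with some $x_*(\psi)\ge-\infty$.

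Consider a second jet. As $s\to\infty$, the harmonic functions $\re\wt z(\zeta-s)$ decrease to $\wt x_*(\psi)$. By Harnack's theorem the convergence is locally uniform in $S$, the limit $-\infty$ being allowed. Lemma~\ref{lem-transition} gives $z(\zeta)=\wt z(\zeta+c+o(1))$ as $\phi\to-\infty$, so $x_*=\wt x_*$.
\end{proof}

The \emph{height function} is $h=\im z\circ X^{-1}$ on $\Sigma'$. It satisfies $u(x+ih(x,\psi))=\psi$ and is strictly increasing in $\psi$. By \eqref{far}, $\Sigma'$ contains $\{x\}\times[-1,1]$ for large $x$, and
\begin{equation}\label{h-far}
h(x,\psi)=x\tan\theta+\frac{\psi}{\lambda\cos\theta}+\mathrm{const}+o(1)\qquad\text{as }x\to+\infty,
\end{equation}
uniformly in $\psi$.

\section{The uniqueness of the jet}\label{sec-unique}

Let $\Omega$ and $\wt\Omega$ be two jets of the same nozzle, and set $w=h-\wt h$ on $\Sigma'$. Throughout this section we assume that
\begin{equation}\label{standing}
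\lambda\ge\wt\lambda\qquad\text{and}\qquad w\not\equiv0,
\end{equation}
and we derive a contradiction. By analyticity, $w$ is constant if it is constant on a nonempty open set. For $Q=z(\zeta)\in\Omega$, the point $Q-iw(X(\zeta))$ lies in $\wt\Omega$, and $\wt u$ takes the value $u(Q)$ there. Consequently
\begin{equation}\label{sign}
w(X(\zeta))\ \text{has the sign of}\ \wt u(Q)-u(Q)\qquad\text{if }Q=z(\zeta)\in\Omega\cap\wt\Omega .
\end{equation}
Reflection in the $x$-axis exchanges the indices $1,2$ and reverses the sign of $w$. It therefore suffices to prove one half of each of the next two lemmas.

\subsection{The sign of $w$ near the lips}

\begin{lemma}\label{lem-lip}
The function $w\circ X$ takes positive values in every neighborhood of $\zeta_1$, and negative values in every neighborhood of $\zeta_2$.
\end{lemma}

\begin{proof}
Suppose that $w\circ X\ge0$ near $\zeta_2$. A point $Q\in\Omega$ near $A_2$ then lies at or vertically above a point of $\wt\Omega$. Like $A_2$, it lies on the right side of $\wt L_1$. Hence $Q\in\wt\Omega$ by (V), and $\wt u(Q)\ge u(Q)$ by \eqref{sign}. Thus
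\[
g(\sigma)=\wt z^{-1}\bigl(z(\zeta_2+\sigma)\bigr)-\wt\zeta_2
\]
is holomorphic in a small upper half-disc centered at $0$, tends to $0$ at $0$, and satisfies $\im g\ge\im\sigma$. Equality does not hold identically, because $w\not\equiv0$. Hopf's lemma gives $c_0>0$ such that
\begin{equation}\label{hopf}
\im g(is)\ge(1+c_0)s\qquad\text{for small }s>0 .
\end{equation}
We also have
\begin{equation}\label{chain}
|z'(\zeta_2+\sigma)|=|\wt z'(\wt\zeta_2+g(\sigma))|\,|g'(\sigma)| .
\end{equation}

\textbf{Step 1}. We prove that $|g(is)|\le Cs$ for small $s>0$.

By \eqref{chi-lip} and \eqref{speed}, the left side of \eqref{chain} is bounded at $\sigma=is$. Since $\pi-\arg g\ge\im g/|g|$, the same formulas give $|\wt z'(\wt\zeta_2+g)|\ge c\im g/|g|$. Hence $|g'|\im g\le C|g|$ at $is$. The gradient estimate for the positive harmonic function $\im g$ in the disc of radius $s$ about $is$ gives $s|g'|\le2\im g$ at $is$. Therefore $s|g'(is)|^2\le C|g(is)|$, and so
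\[
\Bigl|\frac d{ds}|g(is)|^{1/2}\Bigr|\le Cs^{-1/2}.
\]
Integration from $0$ proves the claim.

\textbf{Step 2}. We compute the angular derivative of $g$.

By Step 1 and (A4), $g(\sigma)/\sigma$ and $g'(\sigma)$ have a common nontangential limit $\mu\in(0,\infty)$ at $0$. By \eqref{hopf}, $\mu>1$. Let $\sigma\to0$ along the ray $\arg\sigma=\alpha\in(0,\pi)$, so that $\arg g\to\alpha$. By \eqref{chi-lip} and \eqref{speed}, all limit values of $\lambda|z'(\zeta_2+\sigma)|$ and of $\wt\lambda|\wt z'(\wt\zeta_2+g)|$ lie in $[\tau,1/\tau]$, where $\tau=\tan\frac{\pi-\alpha}4$. Now \eqref{chain} gives $\tau^2\le\mu\lambda/\wt\lambda\le\tau^{-2}$. Letting $\alpha\to0$, we find $\wt\lambda=\mu\lambda>\lambda$, contrary to \eqref{standing}.
\end{proof}

\subsection{The components of the sets $\{w>0\}$ and $\{w<0\}$}

All components are taken in $\Sigma'$.

\begin{lemma}\label{lem-components}
Every component of $\{w>0\}$ meets $\cT_2$, and every component of $\{w<0\}$ meets $\cT_1$.
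\end{lemma}

\begin{proof}
Suppose that a component $V$ of $\{w>0\}$ does not meet $\cT_2$.

\textbf{Step 1}. We show that $x$ is bounded above on $V\cap\{w\ge\epsilon\}$ for each $\epsilon>0$.

Otherwise this set contains points $(x_k,\psi_k)$ with $x_k\to\infty$. By \eqref{h-far},
\[
w=(\tan\theta-\tan\wt\theta)x+D\psi+\mathrm{const}+o(1),\qquad D=\frac1{\lambda\cos\theta}-\frac1{\wt\lambda\cos\wt\theta}.
\]
So either $\theta>\wt\theta$, or $\theta=\wt\theta$ and $D\le0$. In both cases $w>0$ on $\{x_k\}\times[-1,\psi_k]$ for large $k$. Then $V$ meets $\cT_2$, a contradiction.

Since $w(x,1)=f_1(x)-\wt f_1(x)\to0$ as $x\downarrow a_1$, it follows that the sets $V\cap\cT_1\cap\{w\ge\epsilon\}$ are compact. Hence
\[
t=\sup\bigl(\{0\}\cup w(V\cap\cT_1)\bigr)
\]
is finite, and it is attained on $V\cap\cT_1$ if it is positive.

\textbf{Step 2}. We show that $w\le t$ on $V$.

The set $V_t=V\cap\{w>t\}$ is an open subset of $\Sigma$. Let
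\[
O=\{x+i\wt h(x,\psi):(x,\psi)\in V_t\}\subset\wt\Omega .
\]
Take $Q=x+i\wt h(x,\psi)\in O$, and consider the segment from $Q+it$ up to $x+ih(x,\psi)\in\Omega$. By (V) it misses $L_1$. Suppose that it meets $L_2$. If $x\le a_2$, then a point of $N_2$ lies at or above $Q\in\wt\Omega$, contrary to (V). If $x>a_2$, then $h(x,-1)\ge\wt h(x,\psi)$. Both height functions are strictly increasing in $\psi$, so $w>0$ on $\{x\}\times[-1,\psi]$ and $V$ meets $\cT_2$. This is also impossible. Thus the segment lies in $\Omega$, and
\[
v(Q)=\wt u(Q)-u(Q+it)
\]
is positive, bounded and harmonic in $O$, and continuous on $\overline O$.

Let $Q\in\partial O$. If $Q\in N_2$, then $\wt u(Q)=-1$ and $v(Q)\le0$. If $Q\in N_1$, then $Q+it\in\overline\Omega$ lies on $L_1$ by (V), and $v(Q)=0$. Otherwise $Q$ corresponds to a point of $\Sigma'$ in $\overline{V_t}\setminus V_t$. There $w=t$, so again $v(Q)=0$. By (A1), $v\le0$ in $O$. Hence $O$ is empty.

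\textbf{Step 3}. We apply Hopf's lemma.

By Step 2, $t>0$ and $w$ has a local maximum $t$ at some $(x_0,1)\in\cT_1$. Let $Q_0=x_0+if_1(x_0)$. For $Q\in\Omega$ near $Q_0$, the inequality $h-t\le\wt h$ shows that $Q-it\in\wt\Omega$ and that
\[
v_1(Q)=u(Q)-\wt u(Q-it)\ge0 .
\]
Moreover, $v_1(Q_0)=0$, and the outward normal derivative of $v_1$ at $Q_0$ is at least $\lambda-\wt\lambda\ge0$. By Hopf's lemma, $v_1\equiv0$ near $Q_0$. Then $w\equiv t$ and $V=\Sigma'$, which meets $\cT_2$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm-main}]
Let $G=\wt z^{-1}\circ z$ be as in Lemma~\ref{lem-transition}. By \eqref{sign}, $w\circ X$ has the sign of $\im(G(\zeta)-\zeta)$ near $W$. Since $w\not\equiv0$, there is a point $\zeta_0=\phi_0-i$ with $\phi_0<\phi_2$ and $G'(\zeta_0)\ne1$. Then $w\circ X$ has a strict sign in an open half-disc centered at $\zeta_0$.

If this sign is positive, Lemma~\ref{lem-components} provides a crosscut of $S$ from $\zeta_0$ to a point of $F_2$ along which $w\circ X>0$. The crosscut separates a neighborhood of $\zeta_2$ from $F_1$. By Lemmas~\ref{lem-lip} and \ref{lem-components}, a connected subset of $\{w\circ X<0\}$ meets both this neighborhood and $F_1$, which is absurd.

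If the sign is negative, there is a crosscut from $\zeta_0$ to $F_1$ along which $w\circ X<0$. It separates a neighborhood of $\zeta_1$ from $F_2$, and the same lemmas give a contradiction.

Thus \eqref{standing} is impossible. Since the jets can always be labeled so that $\lambda\ge\wt\lambda$, we have $h=\wt h$. Hence $\Omega=\wt\Omega$, $u=\wt u$ and $\lambda=\wt\lambda$.
\end{proof}

\section{The existence of the jet}\label{sec-exist}

We first prove a converse of Proposition~\ref{prop-p} and a compactness result. We then treat polygonal nozzles and pass to the limit. We use the Noshiro--Warschawski identity
\begin{equation}\label{NW}
\frac{z(\zeta)-z(\zeta')}{\zeta-\zeta'}=\int_0^1z'\bigl(\zeta'+s(\zeta-\zeta')\bigr)\,ds .
\end{equation}

\begin{lemma}\label{lem-converse}
Let $\phi_1,\phi_2\in\R$ and $\lambda>0$, let $p$ satisfy \eqref{p}, and let $\lambda z'=p\circ\chi$. Suppose that $z$ is continuous on $\overline S$, is injective on each half-line $\zeta_j+(-\infty,0]$, and tends uniformly to $\infty$ as $\phi\to-\infty$. Then $z$ is the conformal map of a monotone channel, which is a jet with lips $z(\zeta_1),z(\zeta_2)$.
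\end{lemma}

\begin{proof}
If $\zeta\ne\zeta'$ do not lie on the same boundary line, the real part of \eqref{NW} is positive. Along each boundary line $\re z$ is nondecreasing, and it is strictly increasing on $F_j$. Hence $z$ is injective. It is proper by \eqref{far}, and $|z'|=1/\lambda$ on $F_1\cup F_2$.
\end{proof}

We say that nozzles $N^k$ converge to $N$ if their walls have parametrizations that converge uniformly on $(-\infty,0]$ in the spherical metric.

\begin{proposition}\label{prop-compact}
If $N^k\to N$ and every $N^k$ has a jet, then $N$ has a jet.
\end{proposition}

\begin{proof}
\textbf{Step 1}. We bound $\lambda$, $1/\lambda$ and $|\phi_1-\phi_2|$ independently of $k$.

We omit the index $k$ and assume by symmetry that $\phi_1\le\phi_2$. The harmonic measure of $F_1$ is at least $1/8$ where $\phi\ge\phi_1$ and $\psi\ge-1/2$. So \eqref{speed} gives
\begin{equation}\label{comparable}
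c\le\lambda|z'|\le C\qquad\text{for }\phi\ge\phi_1,\ \psi\ge-\tfrac12 .
\end{equation}

Choose $B_j\in\Gamma_j$ with $|B_j-A_j|\le1$. The segment $[B_1,B_2]$ contains a crosscut of $\Omega$ from $L_1$ to $L_2$. If $B_j$ is the endpoint with the smaller abscissa, the segment lies in $\{x>a_j\}$, so one end of the crosscut is on $\Gamma_j$. By (A3)(ii) and \eqref{comparable}, $|A_1-A_2|+2\ge c/\lambda$. This bounds $1/\lambda$.

For $\phi\in[\phi_1,\phi_2]$, (A3)(i) provides $Q_\phi\in z([\phi-1,\phi]-i)\subset N_2$ with $|Q_\phi-z(\phi)|\le C/\lambda$. By \eqref{comparable}, $|z(\phi_1)-A_1|\le C/\lambda$. Hence $\dist(A_1,N_2)\le|Q_{\phi_1}-A_1|\le C/\lambda$, which bounds $\lambda$.

The same inequality shows that $Q_{\phi_1}$ stays bounded. Since the walls converge, the arc of $N_2$ from $Q_{\phi_1}$ to $A_2$ stays in a fixed disc. This arc contains $Q_\phi$ for $\phi_1+1\le\phi\le\phi_2$. So the image of $[\phi_1+1,\phi_2]\times[-\frac12,\frac12]$ also stays in a fixed disc. Its area is at least $c(\phi_2-\phi_1-1)/\lambda^2$, which bounds $\phi_2-\phi_1$.

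\textbf{Step 2}. We prove equicontinuity at the boundary.

Normalize $\phi_1^k=0$. Along a subsequence, $\phi_2^k$ and $\lambda_k$ converge, and $p_k\to p$ locally uniformly in $\Pi$. Then $z_k\to z$ locally uniformly in $S$, and $\lambda z'=p\circ\chi$. Here $\re p\ge0$, and $|p|=1$ on the midline.

Regard the $z_k$ as maps of the closed $E$-half-plane into the sphere. Fix $E_0\in\R$ and a small $\rho>0$. By (A5), there is a half-disc $D_k$ centered at $E_0$, of radius between $\rho$ and $\sqrt\rho$, whose semicircle has an image of spherical length $O(|\log\rho|^{-1/2})$. The part of its diameter in $F_1\cup F_2$ has an image of length $O(\sqrt\rho)$, since $|z_k'|=1/\lambda_k$ there. The rest of the diameter is therefore mapped onto a subarc of $N_1^k\cup\{\infty\}\cup N_2^k$ with nearby endpoints. These Jordan arcs converge uniformly to a Jordan arc, so the subarc is small. Thus $z_k(\partial D_k)$ is a Jordan curve whose spherical diameter tends to $0$ with $\rho$, uniformly in $k$. The domain $z_k(D_k)$ misses the walls, so it is the small side of this curve. This proves equicontinuity at $E_0$.

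\textbf{Step 3}. We identify the limit.

By Step 2, $z_k\to z$ locally uniformly on the closed half-plane in the spherical metric. The limit maps $\overline W$ onto $N_1\cup\{\infty\}\cup N_2$ in a weakly monotone way, and takes $E=0$ to $\infty$. As $z$ is not constant, the reflection principle shows that it is not constant on any boundary interval. So it is injective on $\overline W$. Since $N$ is not vertical, $p\not\equiv\pm i$, and \eqref{p} holds. Lemma~\ref{lem-converse} completes the proof.
\end{proof}

For polygonal walls, $p$ is given by a classical formula of Schwarz--Christoffel type; compare \cite{BZ,DET,Monakhov}. Let $\chi_1<\dots<\chi_m$ be nonzero real numbers, and put $\chi_0=-\infty$, $\chi_{m+1}=+\infty$. For angles $\vartheta_0,\dots,\vartheta_m$ with $|\vartheta_k-\vartheta_{k-1}|<\pi$, set
\begin{equation}\label{SC}
p(\chi)=e^{i\vartheta_0}\prod_{k=1}^m\Bigl(\tanh\frac{\chi_k-\chi}2\Bigr)^{(\vartheta_{k-1}-\vartheta_k)/\pi},\qquad\chi\in\Pi,
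\end{equation}
where each hyperbolic tangent has argument in $(-\pi,0)$. Then $|p|=1$ on the midline, and $\arg p$ is the bounded harmonic function that equals $\vartheta_k$ on both edges of $\Pi$ for $\chi_k<\re\chi<\chi_{k+1}$. The singularities of $p$ are integrable. Hence a primitive $z$ of $\lambda^{-1}p\circ\chi$ is continuous on $\overline S$, and it maps the half-lines $\zeta_j+(-\infty,0]$ onto polygonal lines whose sides have the inclinations $\vartheta_k$. Moreover,
\begin{equation}\label{up}
z=\lambda^{-1}p(0)\zeta+\mathrm{const}+o(1)\qquad\text{as }\phi\to-\infty .
\end{equation}

\begin{proof}[Proof of existence in Theorem~\ref{thm-main}]
\textbf{Step 1}. We treat polygonal graphs.

Let $\mathcal N_n$ be the set of monotone nozzles in which each wall is a graph made of a horizontal half-line followed by $n$ marked segments. The vertices and the lips identify $\mathcal N_n$ with an open subset of $\R^{4n+4}$. This set is connected. Indeed, by raising $N_1$ we reach the convex subset in which every point of $N_1$ is higher than every point of $N_2$.

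In \eqref{SC} take $m=2n$, $\chi_n<0<\chi_{n+1}$, $\vartheta_n=0$ and $|\vartheta_k|<\pi/2$. The numbers $\chi_k$, the other $2n$ angles, $b$, $\lambda$ and $z(\zeta_1)$ range over an open set $\mathcal P_n\subset\R^{4n+4}$. By Lemma~\ref{lem-converse}, each point of $\mathcal P_n$ gives a jet, and its nozzle defines a continuous map $\Phi:\mathcal P_n\to\mathcal N_n$. The uniqueness already proved shows that $\Phi$ is injective. By invariance of domain, its image is open.

Conversely, suppose that a nozzle in $\mathcal N_n$ has a jet. By Proposition~\ref{prop-p}, $\arg p$ is bounded, harmonic and symmetric about the midline. Its boundary values are the inclinations of the sides, so $p$ has the form \eqref{SC}. Thus the image of $\Phi$ consists of all nozzles in $\mathcal N_n$ that have a jet. It is closed in $\mathcal N_n$ by Proposition~\ref{prop-compact}, so it equals $\mathcal N_n$.

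\textbf{Step 2}. We pass to general walls.

A nozzle whose walls are continuous graphs over $(-\infty,a_1]$ and $(-\infty,a_2]$ is a limit of nozzles from Step 1. By Proposition~\ref{prop-compact}, it has a jet.

Finally, let $z_0$ be the conformal map of a monotone channel with an arbitrary nozzle $N$. By Lemma~\ref{lem-monotone} and \eqref{NW}, the difference quotients of $z_0$ on $\overline S$ have nonnegative real part. For $\epsilon>0$, it follows that $z_0+\epsilon\zeta$ is the conformal map of a channel whose banks are graphs over $\R$, and that
\[
|z_0(\zeta)+\epsilon\zeta-z_0(0)|\ge|z_0(\zeta)-z_0(0)| .
\]
This inequality shows that the corresponding nozzles converge to $N$ as $\epsilon\to0$. Proposition~\ref{prop-compact} gives a jet of $N$.
\end{proof}

\section{The failure of uniqueness for overhanging walls}\label{sec-sharp}

In this section we prove Theorem~\ref{thm-sharp}. We find $2^n$ solutions of the parameter problem for \eqref{SC}, check that the resulting maps are injective, and compare their speeds.

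\subsection{The nozzle and the parameter problem}

Fix $n\ge1$. For a large number $R$, put
\[
m=4n+1,\qquad \eta=(20m)^{-2},\qquad \delta=\eta/R,\qquad \beta=\tfrac\pi2(1+\delta).
\]
The symbols $o$ and $O$ refer to $R\to\infty$ with $n$ fixed, uniformly in the other parameters. For $0\le k\le m$, let
\[
\vartheta_k=0,\ -\beta,\ 0,\ \beta\qquad\text{for }k\equiv0,\ 1,\ 2,\ 3\pmod4,\ \text{respectively}.
\]
Call an index $k<m$ \emph{short} if $k\equiv2\pmod4$, and \emph{long} otherwise. Define
\[
\ell_k^*=2\pi e^\eta\quad(k\text{ short}),\qquad \ell_k^*=8R\quad(k\text{ long}),\qquad
\ell_m^*=\frac1{|\cos\beta|}\sum_{k<m}\ell_k^*\cos\vartheta_k .
\]
The sum equals $8(n+1)R+O(1)$, so $\ell_m^*/R\to\infty$.

Let $N_1=\{x\le0,\ y=\pi/2\}$. Let $N_2$ run along the real axis from $-\infty$ to $\ell_0^*$ and continue with the sides $\ell_k^*e^{i\vartheta_k}$, $k=1,\dots,m$. Thus $N_2$ has $n$ trapezoidal pockets, followed by a long descending side that ends on the line $x=0$. The mouth of each pocket has width
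\[
2\pi e^\eta-16R|\cos\beta|\ge2\pi e^\eta-8\pi\eta>0 .
\]
The pockets are at distance at least $8R-O(1)$ from each other and from the last side. Hence $N_2$ is a simple curve, and its lip is its lowest point.

Take $p$ from \eqref{SC}, with $0<\chi_1<\dots<\chi_m<b$. The unknowns are the gaps
\[
d_0=\chi_1,\qquad d_k=\chi_{k+1}-\chi_k\quad(0<k<m),\qquad d_m=b-\chi_m .
\]
Set $\lambda=4p(0)/\pi>0$, $\lambda z'=p\circ\chi$ and $z(\zeta_1)=i\pi/2$. By \eqref{J}, $dz/d\chi=Jp/p(0)$. The upper wall produced by $z$ is $N_1$. By \eqref{up}, the lower wall starts along the real axis. Its first vertex $\ell_0$ and its side lengths $\ell_k$ are
\begin{equation}\label{lengths}
\ell_0=\frac1{p(0)}\pv\int_{-\infty}^{\chi_1}Jp\,ds,\qquad
\ell_k=\frac1{p(0)}\int_{\chi_k}^{\chi_{k+1}}J|p|\,ds\quad(1\le k\le m).
\end{equation}
The principal value is taken at $s=0$, where the half-residue is purely imaginary. On the real axis,
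\[
|p(s)|=\prod_{k=1}^mK(s-\chi_k)^{e_k},\qquad K(s)=\Bigl|\tanh\frac s2\Bigr|^{(1+\delta)/2},
\]
where $e_k=-1$ for $k\equiv2,3\pmod4$ and $e_k=1$ otherwise.

Let $M_\delta(d)=\int_0^d\frac{ds}{K(s)K(d-s)}$. Clearly $M_\delta(d)\ge d$. Rescaling the integral gives
\begin{equation}\label{M}
d^{\delta}M_\delta(d)\to\int_0^1\frac{2\,dt}{\sqrt{t(1-t)}}=2\pi\qquad\text{as }(d,\delta)\to(0,0).
\end{equation}
Fix $d_*\in(0,1)$ with $M_0(d_*)<2\pi e^\eta$, and define the disjoint intervals
\[
I_0=[e^{-2R},e^{-R/2}],\qquad I_1=[d_*,7].
\]

\begin{proposition}\label{prop-solve}
Let $R$ be large, and assign one of the intervals $I_0,I_1$ to each short index. Then the system $\ell_k=\ell_k^*$, $0\le k\le m$, has a solution in which each short gap lies in its assigned interval, each long gap lies in $[R,9R]$, and $d_m\in[R,2\ell_m^*]$.
\end{proposition}

\begin{proof}
We estimate \eqref{lengths} on the box described in the statement. We have $K(s)=1+O(e^{-|s|})$, so factors that lie beyond a long gap contribute $1+O(e^{-R})$. Also $p(0)=1+O(e^{-R})$, and $J=1+O(e^{-R})$ on $[\chi_1,\chi_m]$.

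\textbf{Step 1}. We consider the short sides.

Here $\ell_k=(1+o(1))M_\delta(d_k)$. By \eqref{M}, the values of $\ell_k$ at the two ends of $I_0$ tend to $2\pi e^{2\eta}$ and $2\pi e^{\eta/2}$. At the two ends of $I_1$ they tend to $M_0(d_*)<2\pi e^\eta$ and $M_0(7)\ge7>2\pi e^\eta$. In both cases $\ell_k-\ell_k^*$ has opposite signs at the two ends.

\textbf{Step 2}. We consider the other sides.

For $k\equiv0\pmod4$ we have $\ell_k=d_k+O(1)$. When $k=0$, the range $s\le1$ contributes $O(1)$, because $p$ is holomorphic and bounded in $|s|\le2$ and $J=O(e^{2s})$ for $s\le-1$. Since $\int_{\chi_m}^\infty J\,ds=d_m+o(1)$, we also have $\ell_m=(1+o(1))d_m$.

For odd $k<m$, let $d$ be the adjacent short gap. Then
\begin{equation}\label{odd}
\ell_k=d_k+Y(d)+O(1),\qquad Y(d)=\int_0^1\frac{ds}{K(s)K(s+d)} .
\end{equation}
If $d\in I_1$, then $Y(d)=O(1)$. If $d\in I_0$, then $d^{-\delta}\le e^{2\eta}$, and the range $s\le d$ contributes $O(1)$. For $s\ge d$ the integrand is $(2/s)^{1+\delta}(1+O(d/s)+O(s^2))$. Hence $Y(d)=2\int_d^1s^{-1-\delta}ds+O(1)$. The last integral lies between $\log(1/d)$ and $e^{2\eta}\log(1/d)$, so
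\begin{equation}\label{Y}
R-O(1)\le Y(d)\le5R\qquad\text{for }d\in I_0 .
\end{equation}

Thus, for every long $k$ and for $k=m$, the difference $\ell_k-\ell_k^*$ is negative when $d_k=R$ and positive when $d_k$ is at the other end of its interval. The $\ell_k$ depend continuously on the gaps, and (A6) gives a solution.
\end{proof}

\subsection{The injectivity of the conformal maps}

\begin{proposition}\label{prop-injective}
For large $R$, each solution in Proposition~\ref{prop-solve} defines a jet of $(N_1,N_2)$.
\end{proposition}

\begin{proof}
The map $z$ is proper by \eqref{far} and \eqref{up}, and $|z'|=1/\lambda$ on $F_1\cup F_2$. It remains to prove that $z$ is injective on $\overline S$. Put $L_1=z(\R+i)$ and $L_2=z(\R-i)$.

\textbf{Step 1}. We show that $z$ is injective on each boundary line.

The free boundaries correspond to $\chi=s+i\pi/2$, with $s<b$ on $\Gamma_1$ and $s>b$ on $\Gamma_2$. Their inclination is
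\[
\vartheta(s)=\arg p=\frac2\pi\sum_{k=1}^m(\vartheta_k-\vartheta_{k-1})\arctan e^{s-\chi_k}.
\]
By the maximum principle, $|\vartheta|\le\beta$. The formula gives
\[
|\vartheta'|\le m,\qquad \vartheta=o(1)\quad\text{for }s\le0,\qquad \sin\vartheta\le-\tfrac12\quad\text{for }s\ge\chi_m .
\]
In particular $\Gamma_2$ descends strictly from the lowest point of $N_2$, so $L_2$ is simple.

On $\Gamma_1$ the element of arc length is
\[
d\sigma=\frac{\tanh s+\coth(b-s)}{2p(0)}\,ds .
\]
Since $\chi_m\le9(3n+1)R+O(1)$, the part of $\Gamma_1$ with $s\le\chi_m$ has length at most $9mR$.

Suppose that the $C^1$ curve $L_1$ contains a closed loop. Then $\int e^{i\vartheta}d\sigma=0$ over the loop, where $\vartheta=0$ on $N_1$. The imaginary part shows that the part of the loop with $s\ge\chi_m$ has length at most $18mR$. So the loop has length at most $27mR$ outside $N_1$. As $\cos\vartheta\ge-\pi\delta/2$,
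\[
\int(\cos\vartheta)^-d\sigma\le27mR\cdot\frac{\pi\delta}2\le43m\eta<\frac1{8m}.
\]
On the other hand, the values of $\vartheta$ on a closed loop fill an interval of length at least $\pi$. This interval lies in $[-\beta,\beta]$, so it contains $[\pi/6,\pi/3]$. The passage of $\vartheta$ across $[\pi/6,\pi/3]$ occupies an interval of $\{s>0\}$ of length at least $\pi/(6m)$, on which $d\sigma\ge ds/(2p(0))$. Therefore
\[
\int(\cos\vartheta)^+d\sigma\ge\frac{\pi}{24m\,p(0)}>\frac1{8m}
\]
for large $R$. This contradicts $\int\cos\vartheta\,d\sigma=0$.

\textbf{Step 2}. We apply the argument principle.

For $Q\notin L_1\cup L_2$, let $\Delta_j(Q)$ be the increment of $\arg(z-Q)$ along $L_j$. By \eqref{far} and \eqref{up}, the number of preimages of $Q$ in $S$ is $(\Delta_2-\Delta_1)/(2\pi)$. Since $L_j$ is simple, $\Delta_j$ is constant on each side of $L_j$, and it is larger by $2\pi$ on the left side. Points far upstream on the line $y=\pi$ lie on the left side of both curves and have no preimage. Hence the number of preimages is
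\[
\mathbf 1_{\{Q\text{ is on the left side of }L_2\}}-\mathbf 1_{\{Q\text{ is on the left side of }L_1\}}\le1 .
\]
As $z$ is an open map on $S$, it is injective there, and $z(S)$ lies on the right side of $L_1$ and on the left side of $L_2$.

Thus $z$ is injective on $S\cup(\R+i)$. It therefore takes small half-discs centered on $\R+i$ onto one-sided neighborhoods of points of $L_1$, on its right side. If a point of $L_1$ were also on $L_2$, such a neighborhood would contain images of points of $S$ near $\R-i$. This contradicts the injectivity in $S$, so $L_1\cap L_2=\varnothing$.
\end{proof}

\subsection{The comparison of the speeds}

\begin{proposition}\label{prop-speeds}
For large $R$, two solutions in Proposition~\ref{prop-solve} with $d_2\in I_0$ and $\wt d_2\in I_1$ have $\lambda\ne\wt\lambda$.
\end{proposition}

\begin{proof}
Put $\kappa=e^{-d_1}+e^{-d_1-d_2}$. By \eqref{odd} and \eqref{Y}, $d_1\le7R+O(1)$ and $\wt d_1=8R+O(1)$. Hence $\wt\kappa=o(\kappa)$.

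For $s<\chi_1$ write $p(s)=K(\chi_1-s)r(s)$. Then $\log r=-(1+\delta)\sum_{k\ge2}e_k\artanh e^{s-\chi_k}$, and so
\begin{equation}\label{r}
r(s)=1+(1+o(1))\kappa e^{s-\chi_1}\qquad\text{uniformly for complex }s\text{ with }\re s\le\chi_1 .
\end{equation}
Let $J_\infty(s)=(\coth s+1)/2$, so that $J-J_\infty=O(e^{2(s-b)})$, and define
\[
H(t)=\pv\int_{-\infty}^tJ_\infty(s)K(t-s)\,ds .
\]
This function is the same for both solutions. On $[0,\infty)$, $K$ increases from $0$ to $1$ and its derivatives decay exponentially. Hence
\[
H'(t)=\pv\int_{-\infty}^tJ_\infty(s)K'(t-s)\,ds=1+o(1)\qquad\text{for }t\ge R .
\]
We insert \eqref{r} into \eqref{lengths}. The term $r-1$ contributes $O(\kappa e^{-\chi_1})$ on $s\le1$, and replacing $J$ by $J_\infty$ costs $O(\kappa^2)$. We obtain
\begin{equation}\label{first}
8R\,p(0)=H(\chi_1)+(q+o(1))\kappa,\qquad q=\int_0^\infty e^{-t}\sqrt{\tanh(t/2)}\,dt<1 .
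\end{equation}
At $s=0$, \eqref{r} gives
\begin{equation}\label{second}
\log p(0)=\log K(\chi_1)+(1+o(1))\kappa e^{-\chi_1}.
\end{equation}
The same two formulas hold for the second solution.

Suppose that $\lambda=\wt\lambda$, that is, $p(0)=\wt p(0)$. Then \eqref{first} gives $\wt\chi_1-\chi_1=(q+o(1))\kappa$. Since $(\log K)'(t)=(1+\delta)/(2\sinh t)$, \eqref{second} then gives $\wt\chi_1-\chi_1=(1+o(1))\kappa$. This contradicts $q<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
Take $R$ so large that the three propositions apply and $\beta<\pi/2+\varepsilon$. The $2^n$ assignments in Proposition~\ref{prop-solve} give $2^n$ jets of $(N_1,N_2)$. They are distinct, because a jet determines the preimages $\chi_k$ of the corners. By Proposition~\ref{prop-speeds}, their speeds are not all equal. Both lips lie on $x=0$, and a dilation followed by a vertical translation moves them to $(0,\pm1)$. This preserves the flux and the inclinations, and multiplies all the speeds by the same factor.
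\end{proof}

\appendix
\section*{Appendix. Classical results used in the proofs}

For (A1) see the appendix of \cite{CG}, for (A2), (A4) and (A5) see \cite{Pommerenke}, and for (A6) see \cite{Kulpa}.

\begin{enumerate}[label=(A\arabic*)]
\item \emph{Maximum principle.} Let $O\subset\CC$ be an open set whose complement contains a disc. A bounded harmonic function in $O$ that is continuous on $\overline O$ and nonpositive on $\partial O$ is nonpositive.

\item \emph{Koebe's estimates.} If $z$ is univalent in $S$, then $|z''/z'|\le4/\dist(\zeta,\partial S)$. For real $\phi$, the distance from $z(\phi)$ to $\partial z(S)$ is comparable to $|z'(\phi)|$, with absolute constants.

\item \emph{Two distortion bounds.} There are absolute constants $c,C>0$ such that the following hold for the conformal map $z$ of any channel and any $\phi\in\R$.
\begin{enumerate}[label=(\roman*)]
\item Each segment $[\phi-1,\phi]\pm i$ contains a point $\zeta$ with $|z(\zeta)-z(\phi)|\le C|z'(\phi)|$.
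\item Any crosscut of $S$ from $\phi\pm i$ to the opposite boundary line has an image of diameter at least $c|z'(\phi)|$.
\end{enumerate}
These follow from Beurling's projection theorem \cite{GM}: Brownian motion crosses an annulus of radii $r<r'$, without meeting a given continuum that joins its two circles, with probability at most $C\sqrt{r/r'}$. Start the motion at $z(\phi)$, and let $d=\dist(z(\phi),\partial\Omega)$, which is comparable to $|z'(\phi)|$. The motion leaves $\Omega$ at distance more than $Md$ from $z(\phi)$ with probability at most $C/\sqrt M$. The segments in (i) have a fixed harmonic measure at $\phi$, so (i) follows. A crosscut as in (ii) contains $\phi$ or separates it from a half-line of harmonic measure $1/4$. If its image has diameter $r<d$, then $1/4\le C\sqrt{r/d}$, which proves (ii).

\item \emph{Julia--Wolff--Carath\'eodory theorem.} Let $g$ be holomorphic with $\im g>0$ in the half-disc $\{|\sigma|<r,\ \im\sigma>0\}$, and let $|g(is)|=O(s)$ as $s\downarrow0$. Then $g(\sigma)/\sigma$ and $g'(\sigma)$ have the same nontangential limit $\mu\in(0,\infty)$ at $0$. (The map $\sigma/(1+\sigma^2/r^2)$ reduces this to the statement for the half-plane.)

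\item \emph{Length--area lemma.} Let $f$ be univalent in the upper half-plane, let $E_0\in\R$, and let $0<\rho<1$. Some semicircle centered at $E_0$, of radius between $\rho$ and $\sqrt\rho$, has an image of spherical length at most $C|\log\rho|^{-1/2}$, where $C$ is absolute.

\item \emph{Poincar\'e--Miranda theorem.} A continuous map from a closed box in $\R^d$ to $\R^d$ has a zero if, for each $k$, its $k$th component is positive on one of the two faces perpendicular to the $k$th axis and negative on the other.
\end{enumerate}

\end{document}
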